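\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[The Fujita curve for Hartree-type nonlinearities]
{The Fujita critical curve for fractional and quasilinear parabolic equations with Hartree-type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $p,q>0$ for which the equation
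\[
u_t+\cL u=I_\alpha(u^p)\,u^q,\qquad x\in\R^n,\ t>0,
\]
or the corresponding inequality, has a nontrivial nonnegative solution, locally or globally in time. Here $I_\alpha$ is the Riesz potential of order $\alpha\in(0,n)$, and $\cL$ is either $(-\Delta)^{\beta/2}$ with $\beta\in(0,2]$ or $-\Delta_m$ with $m>2n/(n+1)$. All borderline cases are decided.

For $(-\Delta)^{\beta/2}$, global solutions exist if and only if
\[
p>\max\Big\{1-q+\frac{\alpha+\beta}{n},\ (1-q)\frac{n+\beta}{n-\alpha}\Big\}
\]
and, when $\beta<2$, also $p>\alpha/(n+\beta)$. This solves a problem left open by Fino and Torebek [arXiv:2510.11648]. The threshold differs from the one predicted by scaling whenever $q<\alpha/n$. For the $m$-Laplacian we obtain the sharp form of a nonexistence theorem of Filippucci and Ghergu [Discrete Contin. Dyn. Syst., 42 (2022), 1817--1833]. When $m>2$, the critical curve can have a jump, and a second region of global existence can appear.

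Nonexistence is proved by combining the far-field lower bound for the Riesz potential with modulated self-similar subsolutions. Existence follows from explicit supersolutions and monotone iteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study nonnegative solutions of the Cauchy problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t+\cL u=N(u):=I_\alpha(u^p)\,u^q,&\qquad x\in\R^n,\ t>0,\\[2mm]
u(0,x)=u_0(x),&\qquad x\in\R^n,
\end{array}\right.
\end{equation}
where $n\ge1$, $\alpha\in(0,n)$, $p,q>0$, and
\[
I_\alpha f(x)=\frac{\Gamma(\frac{n-\alpha}{2})}{2^\alpha\pi^{n/2}\Gamma(\frac\alpha2)}\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy
\]
is the Riesz potential. The diffusion operator is of one of two types:
\begin{itemize}
\item[(L)] $\cL=(-\Delta)^{\beta/2}$ with $\beta\in(0,2]$; we then put $m:=2$.
\item[(Q)] $\cL u=-\Delta_mu=-\operatorname{div}(|\nabla u|^{m-2}\nabla u)$ with $m>\frac{2n}{n+1}$, $m\ne2$; we then put $\beta:=m$.
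\end{itemize}
In both cases $\cL$ has order $\beta$ and is homogeneous of degree $m-1$.

\subsection{Historical background}

\subsubsection{Local nonlinearities}
Fujita \cite{Fuj} discovered that $u_t-\Delta u=u^p$ has positive global solutions if $p>1+2/n$ and none if $1<p<1+2/n$. The critical case belongs to the nonexistence range, and for $(-\Delta)^{\beta/2}$ the threshold is $1+\beta/n$; see Hayakawa \cite{Hay} and Sugitani \cite{Sug}. For the $m$-Laplacian the threshold is $m-1+m/n$, which exceeds $1$ exactly when $m>2n/(n+1)$; see \cite{Gal,GL,MP1}. Lee and Ni \cite{LN} showed that, for data decaying like $|x|^{-\gamma}$ with $\gamma<n$, the number $\gamma$ replaces $n$ in Fujita's formula.

\subsubsection{The source $I_\alpha(u^p)$}
For the equation $u_t+(-\Delta)^{\beta/2}u=I_\alpha(|u|^p)$, the critical exponent is
\begin{equation}\label{FTexp}
1+\frac{\alpha+\beta}{n-\alpha}.
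\end{equation}
Nonexistence for $\beta=2$ is due to Mitidieri and Pohozaev \cite{MP2}. Global existence and the fractional case are due to Fino and Torebek \cite{FT2}. As in the problem with memory of Cazenave, Dickstein and Weissler \cite{CDW}, the critical exponent is larger than the scaling exponent, which is here $1+(\alpha+\beta)/n$. The reason is the estimate
\begin{equation}\label{far}
I_\alpha h(x)\ge c\,R^{\alpha-n}\int_{B_R}h(y)\,dy\qquad\text{for } h\ge0,\ x\in B_R:=\{|x|<R\},
\end{equation}
which holds because $|x-y|\le2R$ in the integral. It gives the source a tail $|x|^{\alpha-n}$ whatever the initial datum is, and this tail fixes the exponent. This idea of \cite{FT2} is our starting point.

\subsubsection{Hartree-type nonlinearities}
Moroz and Van Schaftingen \cite{MVS} found the exact range of $(p,q)$ in which the stationary inequality $-\Delta u\ge I_\alpha(u^p)u^q$ has positive solutions in exterior domains. The parabolic problem was first treated by Filippucci and Ghergu \cite{FG1}. For a class of operators containing $-\Delta_m$, they proved that $u_t+\cL u\ge N(u)$ has no nontrivial nonnegative global solution if $m>\frac{2n+1}{n+1}$, $\alpha>n-\frac m2$ and
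\begin{equation}\label{FGrange}
2\max\{1,m-1\}<p+q\le m-1+\frac{\alpha+m}{2n-\alpha}.
\end{equation}
For $\cL=-\Delta$ and $n\ge3$, they noted in \cite{FG2} that the inequality has stationary solutions if $\min\{p,q\}>\frac{\alpha}{n-2}$ and $p+q>\frac{n+\alpha}{n-2}$.

In case (L), the best results known to us are those of Fino and Torebek \cite{FT1}. They obtained nonexistence of global solutions for $2<p+q<1+\frac{\alpha+\beta}{n}$, and global existence for small data when $p>1$, $q\ge1$ and $p+q>1+\frac{\alpha+\beta}{n-\alpha}$. Because of the gap
\begin{equation}\label{gap}
1+\frac{\alpha+\beta}{n}\le p+q\le1+\frac{\alpha+\beta}{n-\alpha},
\end{equation}
they left the determination of the critical exponent as an open problem. The nonexistence theorems of \cite{FG1,FG2,FT1}, and the recent one of \cite{NP} for damped waves, are proved with test functions, and all of them require $p+q>2$.

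\subsection{Motivation}
These works leave three questions.
\begin{description}
\item[Question 1] What is the critical exponent of \eqref{P} in case (L)? In particular, what happens in the gap \eqref{gap}, and what happens when $p+q\le2$?
\item[Question 2] What is the optimal replacement for \eqref{FGrange} for the $m$-Laplacian?
\item[Question 3] When there is no global solution, do solutions exist at least for a short time?
\end{description}
We answer all three, for all $p,q>0$.

\subsection{Main results}
Write $Q_T=(0,T)\times\R^n$ and $\jb{x}=(1+|x|^2)^{1/2}$. In the definition of $N(u)$ we use the convention $\infty\cdot0=0$.

\begin{definition}
Let $0<T\le\infty$. A nonnegative function $u\in L^1_\loc(Q_T)$ is a {\bf supersolution} in $Q_T$ if $N(u)\in L^1_\loc(Q_T)$ and
\begin{equation}\label{ineq}
u_t+\cL u\ge N(u)\qquad\text{in }\mathcal D'(Q_T).
\end{equation}
In case (L) with $\beta<2$, we require $\jb{x}^{-n-\beta}u\in L^1_\loc((0,T);L^1(\R^n))$. In case (Q), we require $u\in C((0,T);L^1_\loc(\R^n))$ and $u,|\nabla u|\in L^m_\loc(Q_T)$.

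We call $u$ a {\bf solution} of \eqref{P} if, in addition, equality holds in \eqref{ineq}, $u$ is bounded in $Q_{T'}$ for every $T'<T$, and $u(t)\to u_0$ in $L^1_\loc(\R^n)$ as $t\to0$. If $T=\infty$, we call $u$ {\bf global}.
\end{definition}

No initial condition is imposed on supersolutions. We denote by $L^\infty_{c,+}$ the set of bounded, nonnegative, compactly supported functions on $\R^n$.

The results involve two decay rates. The first is that of the fundamental solution of $u_t+\cL u=0$:
\[
b:=\begin{cases}
n+\beta&\text{in case (L) with }\beta<2,\\
m/(2-m)&\text{in case (Q) with }m<2,\\
\infty&\text{otherwise.}
\end{cases}
\]
We always have $b>n$, and we set $\alpha/b=0$ if $b=\infty$. The second is the rate $k$ of the tail created by the source, which is present when $q<q_*$:
\[
q_*:=\min\Big\{1,\frac1{m-1}\Big\},\qquad k:=\frac{n-\alpha}{1-q}\quad(q<1),\qquad
\gamma:=\begin{cases}\min\{n,k\}&\text{if }q<q_*,\\ n&\text{if }q\ge q_*.\end{cases}
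\]

\begin{theorem}[Local existence]\label{local}
In cases {\rm(L)} and {\rm(Q)}, the following statements are equivalent.
\begin{itemize}
\item[(a)] There is a nontrivial supersolution in $Q_T$ for some $T>0$.
\item[(b)] For every $u_0\in L^\infty_{c,+}$, problem \eqref{P} has a solution in $Q_T$ for some $T>0$.
\item[(c)] $p>\alpha/b$ and, if $q<q_*$, also
\begin{equation}\label{loccond}
p>(1-q)\frac{n}{n-\alpha}\qquad\text{and}\qquad p+q\ge1+\frac\alpha b.
\end{equation}
\end{itemize}
\end{theorem}

The equation is invariant under the scaling
\[
u\mapsto\lambda^{a}u(\lambda^{\beta+(m-2)a}t,\lambda x),\qquad a=\frac{\alpha+\beta}{p+q-m+1},
\]
which preserves the $L^1$ norm when $p+q=m-1+(\alpha+\beta)/n$. Our main theorem shows that $n$ has to be replaced by $\gamma$ in this formula.

\begin{theorem}[Critical curve]\label{global}
Let $\cL$ be as in {\rm(L)} or {\rm(Q)}, and let $\alpha\in(0,n)$, $p,q>0$.
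\begin{itemize}
\item[(i)] If
\begin{equation}\label{super}
p+q>m-1+\frac{\alpha+\beta}{\gamma}\qquad\text{and}\qquad p>\frac\alpha b,
\end{equation}
then for every $u_0\in L^\infty_{c,+}$ and all small $\varepsilon>0$, problem \eqref{P} has a global solution with initial datum $\varepsilon u_0$.
\item[(ii)] If
\begin{equation}\label{island}
m>2,\qquad q\ge\frac1{m-1},\qquad p+q\le1-\frac{\alpha(m-2)}{m},
\end{equation}
then \eqref{P} has a global solution for every $u_0\in L^\infty_{c,+}$.
\item[(iii)] If neither \eqref{super} nor \eqref{island} holds, then every global supersolution vanishes almost everywhere.
\end{itemize}
\end{theorem}

In the setting of \cite{FT1} the problem is well posed, and the result takes the classical form.

\begin{corollary}\label{mild}
Let $\beta\in(0,2]$, $p,q\ge1$ and $u_0\in X:=L^1(\R^n)\cap L^\infty(\R^n)$. Then
\[
u_t+(-\Delta)^{\beta/2}u=I_\alpha(|u|^p)|u|^q,\qquad u(0)=u_0,
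\]
has a unique maximal mild solution $u\in L^\infty_\loc([0,T_{\max});X)$.
\begin{itemize}
\item[(i)] If $p+q\le1+\frac{\alpha+\beta}{n}$ and $0\le u_0\not\equiv0$, then $T_{\max}<\infty$ and $\|u(t)\|_X\to\infty$ as $t\to T_{\max}$.
\item[(ii)] If $p+q>1+\frac{\alpha+\beta}{n}$ and $\|u_0\|_X$ is small, then $T_{\max}=\infty$.
\end{itemize}
\end{corollary}

\begin{remark}${}$
\begin{itemize}
\item[(a)] In case (L), nontrivial global solutions exist if and only if
\[
p>\max\Big\{1-q+\frac{\alpha+\beta}{n},\ (1-q)\frac{n+\beta}{n-\alpha},\ \frac\alpha b\Big\}.
\]
The second term is the largest for $q<\alpha/n$, and it tends to \eqref{FTexp} as $q\to0$. Thus the answer cannot be expressed in terms of $p+q$ alone.
\item[(b)] The rate $k$ has a simple formal explanation. For large $|x|$ diffusion is negligible, and \eqref{far} suggests that
\[
\partial_t\,u^{1-q}\gtrsim|x|^{\alpha-n}\int u^p\,dy .
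\]
So the solution acquires a tail $|x|^{-k}$ whose amplitude records $\iint u^p\,dy\,dt$. Lemma \ref{tail} is the rigorous version. On the part of the critical curve where $\gamma=k<n$, the tail in turn makes $\iint u^p$ diverge, and this feedback gives nonexistence.
\item[(c)] In case (Q), Theorem \ref{global} raises the upper bound in \eqref{FGrange} to its optimal value and needs no restriction on $\alpha$. If $m>1+n/\alpha$, then $\gamma$ jumps at $q=1/(m-1)$, so the critical curve is {\bf discontinuous}. This value of $q$ separates infinite from finite speed of propagation. If $m>2$ and $\alpha<m/(m-1)$, then the region \eqref{island} is nonempty, and it lies below the region of nonexistence.
\item[(d)] Our nonexistence results concern nonnegative supersolutions and use comparison. We do not treat the general weakly coercive operators of \cite{FG1} or the range $m\le2n/(n+1)$.
\end{itemize}
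\end{remark}

Theorems \ref{local} and \ref{global} answer Questions 1--3. In \cite{FG1,FG2,FT1,FT2}, estimate \eqref{far} is inserted in a test function argument. We use it pointwise, and this removes the restriction $p+q>2$. Several other ingredients have antecedents. The rate $k$ was found in \cite{MVS} for the stationary problem $-\Delta u+u\ge N(u)$. Growth from arbitrarily small values under a sublinear source goes back to Aguirre and Escobedo \cite{AE}. Barriers made from self-similar profiles are classical for local sources \cite{Gal,SGKM}. The threshold $q=1/(m-1)$ is the analogue of the one found by de Pablo and V\'azquez \cite{PV} for the porous medium equation.

\section{Preliminaries}

We put $m'=m/(m-1)$ and
\begin{equation}\label{not}
\begin{gathered}
s:=p+q,\qquad d:=s-m+1,\\
\Theta:=\beta d+(\alpha+\beta)(m-2)=\beta(s-1)+\alpha(m-2).
\end{gathered}
\end{equation}
The definition of $b$ gives
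\begin{equation}\label{nu}
\beta+(m-2)\sigma>0\qquad\text{for }0\le\sigma<b.
\end{equation}
The first inequality in \eqref{loccond} is equivalent to $pk>n$, and also to $(s-1)k>\alpha$. In particular it implies $s>1$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We identify a radial function with its profile.

\begin{lemma}\label{riesz}
{\rm(i)} If $a\le\alpha$, then $I_\alpha(\jb{\cdot}^{-a})\equiv\infty$. If $a>\alpha$ and $a\ne n$, then $I_\alpha(\jb{\cdot}^{-a})\le C\jb{x}^{\alpha-\min\{a,n\}}$.

{\rm(ii)} Let $q<1$ and $\sigma>0$. Suppose that $\sigma\le k$ and $(s-1)\sigma\ge\alpha$, and that at least one of these two inequalities is strict. If $h\asymp\jb{x}^{-\sigma}$, then $N(h)\le Ch$.
\end{lemma}

\begin{proof}
Part (i) is standard: split the integral at $|y|=|x|/2$ and $|y|=2|x|$, or see \cite[Lemma A.1]{MVS}. For (ii) we need $I_\alpha(\jb{\cdot}^{-p\sigma})\le C\jb{x}^{-(1-q)\sigma}$. If $\sigma<k$, apply (i) with $a=\alpha+(1-q)\sigma$, which lies in $(\alpha,n)$ and does not exceed $p\sigma$. If $\sigma=k$, apply (i) with $a=pk>n$.
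\end{proof}

In case (L), let $S_\beta(t,x)$ be the heat kernel of $\cL$, and let $S_\beta(t)$ be the associated semigroup. For bounded $f$, we write
\[
D_{t_1}f(t)=\int_{t_1}^tS_\beta(t-\tau)f(\tau)\,d\tau .
\]
The next three lemmas provide the profiles of our barriers.

\begin{lemma}\label{F}
There is a radial nonincreasing function $F\in C^1(\R^n)$, with $F\ge0$ and $F(0)=1$, such that
\begin{equation}\label{Feq}
\cL F=nF-G,\qquad\text{where } G:=-y\cdot\nabla F\ge0 .
\end{equation}
It satisfies $F\asymp\jb{y}^{-b}$ if $b<\infty$, it is Gaussian if $\cL=-\Delta$, and it has compact support if $m>2$. There are $\ell\in(n,b)$ and $\rho>0$ such that
\begin{equation}\label{core}
F(\rho)>0\qquad\text{and}\qquad G\ge\ell F\quad\text{for }|y|\ge\rho .
\end{equation}
Moreover, if $q\ge q_*$ and $p>\alpha/b$, then
\begin{equation}\label{NF}
N(F)\le C(F+G).
\end{equation}
\end{lemma}

\begin{proof}
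In case (L), take $F(y)=S_\beta(1/\beta,y)/S_\beta(1/\beta,0)$. Differentiating the identity $S_\beta(t,y)=t^{-n/\beta}S_\beta(1,t^{-1/\beta}y)$ in $t$ gives \eqref{Feq}. If $\beta=2$, then $F=e^{-|y|^2/2}$ and $G/F=|y|^2$. If $\beta<2$, then $|y|^{n+\beta}S_\beta(1,y)$ has a positive finite limit as $|y|\to\infty$ \cite[Theorem 2.1]{BG}. The kernels in dimensions $n$ and $n+2$ are related by $\partial_rS^{(n)}_\beta=-2\pi rS^{(n+2)}_\beta$; see \cite{BJ}. Hence $|y|^{n+\beta}G$ also has a limit, and $G/F\to n+\beta$ by l'H\^opital's rule.

In case (Q), take the Barenblatt profile
\[
F(y)=\Big(1-\frac{m-2}{m}|y|^{m'}\Big)_+^{\frac{m-1}{m-2}}.
\]
Then $|\nabla F|^{m-2}\nabla F=-yF$, which gives \eqref{Feq}. Also $G=|y|^{m'}F^{1/(m-1)}$, so
\[
\frac GF=\frac{|y|^{m'}}{1-\frac{m-2}{m}|y|^{m'}}\qquad\text{where }F>0.
\]
Thus in every case $G/F\to b$ as $|y|$ increases to the radius, finite or infinite, of the support of $F$. This proves \eqref{core}. Finally, if $p>\alpha/b$, then $I_\alpha(F^p)$ is bounded by Lemma \ref{riesz}(i), and if $q\ge q_*$, then $F^q\le F^{q_*}\le C(F+G)$.
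\end{proof}

\begin{lemma}\label{Psi}
For every $\sigma\in(0,n)$ there is a radial nonincreasing function $\Psi\in C^1(\R^n)$ such that $\Psi\asymp\jb{y}^{-\sigma}$ and $\cL\Psi\ge\sigma\Psi+y\cdot\nabla\Psi$ in $\mathcal D'(\R^n)$.
\end{lemma}

\begin{proof}
In case (L), take $\Psi=S_\beta(1/\beta)|\cdot|^{-\sigma}$. The two-sided bound follows from $0<S_\beta(1/\beta,y)\le C\jb{y}^{-n-\beta}$. The self-similarity of $S_\beta(t)|\cdot|^{-\sigma}$ gives the differential inequality with equality.

In case (Q), let $\theta(r)=\frac{n-\sigma}{2n}\min\{1,(2r)^{-\sigma}\}$, and let $\Psi$ be a solution of
\[
\Psi'(r)=-\big(r(\Psi-\theta)_+\big)^{1/(m-1)},\qquad\Psi(0)=1 .
\]
The function $\theta$ is nonincreasing, and $\Psi$ is constant on any interval where $\Psi<\theta$. Hence $\theta\le\Psi\le1$, and $\Psi$ is defined for all $r\ge0$. Since $\Psi'\ge-1$ on $[0,1]$, we have $\Psi\ge1/2$ on $[0,1/2]$. Treating $r<1/2$ and $r>1/2$ separately, we get $n\theta+r\theta'\le(n-\sigma)\Psi$. The flux $|\nabla\Psi|^{m-2}\nabla\Psi=-y(\Psi-\theta)$ is locally Lipschitz, so
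\[
\cL\Psi=n\Psi+r\Psi'-(n\theta+r\theta')\ge\sigma\Psi+r\Psi'.
\]
For the upper bound, choose $r_1\ge1$ with $r_1^m\ge2\sigma^{m-1}$, and put $H(r)=(r/r_1)^{-\sigma}$. For $r\ge r_1$ we have $\theta\le H/2$, and \eqref{nu} gives $r^mH^{2-m}\ge r_1^m$. Therefore $|H'|^{m-1}\le rH/2\le r(H-\theta)$. It follows that $\Psi'\le H'$ wherever $\Psi>H$. As $\Psi(r_1)\le H(r_1)$, we conclude that $\Psi\le H$ on $[r_1,\infty)$.
\end{proof}

\begin{lemma}\label{phi}
{\rm(i)} The function $\phi(y)=(1-|y|^{m'})_+^{3+1/(m-1)}$ satisfies $\cL\phi\le C_0\phi$ in $\R^n$ for some $C_0>0$.

{\rm(ii)} If $0<\sigma\le b$ and $\sigma<\infty$, then $\psi(y)=(1+|y|^{m'})^{-\sigma/m'}$ satisfies $\cL\psi\ge-C\psi$.
\end{lemma}

\begin{proof}
For $\cL=-\Delta_m$, including $m=2$, direct computation gives
\[
\cL\phi=c\,(1-|y|^{m'})_+^{2m-2}\big[n(1-|y|^{m'})-(2m-1)m'|y|^{m'}\big]
\]
and $|\cL\psi|\le C\jb{y}^{-(m-1)\sigma-m}\le C\psi$. For the fractional Laplacian, the singular integral formula shows that $\cL\phi$ is continuous and is negative for $|y|\ge1$. It also gives
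\[
-\cL\psi(y)\le C\sup_{|z|\le1}|D^2\psi(y+z)|+C\int_{|z|>1}\frac{\psi(y+z)}{|z|^{n+\beta}}\,dz\le C\psi(y),
\]
because $\sigma\le n+\beta$. In all cases $\cL\phi$ is continuous, and it is nonpositive outside a compact subset of $B_1=\{\phi>0\}$. This gives (i).
\end{proof}

Many of our barriers have the form $v(t,x)=A(t)\Phi(y)$, where $y=x/R(t)$ and the positive functions $A,R$ solve
\begin{equation}\label{ode}
A'=\xi\omega A,\qquad R'=\zeta\omega R,\qquad\omega:=A^{m-2}R^{-\beta},
\end{equation}
for some real constants $\xi,\zeta$. With $Z:=A^dR^{\alpha+\beta}$, homogeneity gives
\begin{equation}\label{res}
v_t+\cL v=A\omega\,(\xi\Phi-\zeta\,y\cdot\nabla\Phi+\cL\Phi),\qquad N(v)=A\omega Z\,N(\Phi),
\end{equation}
and
\begin{equation}\label{oZ}
\begin{aligned}
\omega'&=\kappa\omega^2,&\qquad\kappa&:=(m-2)\xi-\beta\zeta,\\
Z'&=z\omega Z,& z&:=d\xi+(\alpha+\beta)\zeta .
\end{aligned}
\end{equation}
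The maximal forward interval of existence for \eqref{ode} is unbounded if $\kappa\le0$ and bounded if $\kappa>0$. In both cases $\int\omega\,dt=\infty$ over this interval.

\begin{lemma}\label{MP}
In case {\rm(L)}, let $w$ be locally integrable in $(t_1,t_2)\times\R^n$, with $\jb{x}^{-n-\beta}w\in L^1_\loc((t_1,t_2);L^1(\R^n))$ if $\beta<2$. Suppose that $w_t+\cL w\le0$ in distributions, and that
\begin{equation}\label{bdry}
\begin{gathered}
\text{for each $\varepsilon>0$ there is $\delta>0$ such that}\\
w\le\varepsilon\quad\text{a.e. in }\{t<t_1+\delta\}\cup\{|x|>1/\delta\}.
\end{gathered}
\end{equation}
Then $w\le0$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $\tilde w$ be a space-time mollification of $w$ with small radius, defined on a slightly smaller closed time interval. Then $\tilde w_t+\cL\tilde w\le0$ pointwise. The function $\tilde w-\varepsilon(1+t-t_1)$ is negative at the initial time and for large $|x|$. At a point of positive maximum we would have $\tilde w_t\ge\varepsilon$ and $\cL\tilde w\ge0$, which is impossible. Now let the radius, and then $\varepsilon$, tend to zero.
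\end{proof}

For a supersolution $u$, let $u_*(t,x)$ be the limit, as $r\to0$, of the essential infimum of $u$ over the ball of $\R^{1+n}$ with centre $(t,x)$ and radius $r$. Then $u_*$ is lower semicontinuous and $u_*\le u$ a.e. If $v$ is continuous and $v\le u$ a.e. in an open set, then $v\le u_*$ everywhere in that set.

The source is not Lipschitz when $p<1$ or $q<1$, so comparison requires some care.

\begin{lemma}[Comparison]\label{comp}
Let $u$ be a supersolution in $Q_T$, and let $0<t_1<t_2<T$. Let $v\in C^1([t_1,t_2]\times\R^n)$ be nonnegative, tend to zero uniformly as $|x|\to\infty$, and satisfy $v(t_1,\cdot)\le u_*(t_1,\cdot)$. Suppose that $v_t+\cL v\le g$ in distributions, where $g\ge0$ is bounded and has bounded support. Suppose also that one of the following holds a.e.:
\begin{itemize}
\item[(a)] $g\le N(u)$;
\item[(b)] $g\le Cv$ and $g\le I_\alpha(u^p)v^q$;
\item[(c)] $g\le Cv$ and $g\le I_\alpha(v^p\one_E)v^q$, where $E\subset[t_1,t_2]\times\R^n$ is a bounded measurable set with $\inf_Ev>0$.
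\end{itemize}
Then $v\le u_*$ in $[t_1,t_2)\times\R^n$.
\end{lemma}

\begin{proof}
Put $w=v-u$ and $f=(g-N(u))_+$. The decay of $v$ and the lower semicontinuity of $u_*-v$ imply \eqref{bdry}. Choose a ball $B$ such that $[t_1,t_2]\times B$ contains the support of $g$ and, in case (c), the set $E$.

Let $\vartheta=\min\{u/v,1\}$, with $\vartheta=1$ where $v=0$. Then $u\ge\vartheta v$, and $v(1-\vartheta^a)\le(1+a)w_+$ for every $a>0$. In case (b) this gives $N(u)\ge g\vartheta^q\ge g-Cw_+$. In case (c) it gives $u^p\ge(v^p-Cw_+)\one_E$, and hence
\[
N(u)\ge g\vartheta^q-CI_\alpha(\one_Bw_+)\ge g-Cw_+-CI_\alpha(\one_Bw_+).
\]
So in all three cases $f\le C\one_B\big(w_++I_\alpha(\one_Bw_+)\big)$. By Young's inequality,
\begin{equation}\label{lip}
\|f(t)\|_{L^j(\R^n)}\le C\|w_+(t)\|_{L^j(B)},\qquad j=2,\infty .
\end{equation}
Note that $w_+\le v$ is bounded.

In case (L), Lemma \ref{MP} gives $w\le D_{t_1}f$. Thus $\|w_+(t)\|_\infty\le C\int_{t_1}^t\|w_+(\tau)\|_\infty\,d\tau$ for a.e. $t$.

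In case (Q), we test the inequality $w_t-\Delta_mv+\Delta_mu\le f$ with $(w-\varepsilon)_+$, after mollification in time. This function is bounded, and by \eqref{bdry} it vanishes for $t$ near $t_1$ and for large $|x|$. The diffusion term is nonnegative by the monotonicity of the $m$-Laplacian. Letting $\varepsilon\to0$ and using \eqref{lip}, we get $\|w_+(t)\|_{L^2(\R^n)}^2\le C\int_{t_1}^t\|w_+(\tau)\|^2_{L^2(B)}\,d\tau$ for a.e. $t$.

In both cases Gronwall's lemma gives $w_+=0$.
\end{proof}

When a barrier is defined only on a half-open interval $[t_1,t_2)$, we apply Lemma \ref{comp} on compact subintervals.

\section{Local existence}

\begin{lemma}\label{iter}
Let $v\in C^1([0,T)\times\R^n)$ be a supersolution such that $v$ and $N(v)$ are bounded in $Q_{T'}$ for each $T'<T$. If $u_0\in L^\infty_{c,+}$ and $u_0\le v(0,\cdot)$, then \eqref{P} has a solution $u\le v$ in $Q_T$.
\end{lemma}

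\begin{proof}
Put $U_0=0$. In case (L), define $U_j=S_\beta(t)u_0+D_0(\one_{B_j}N(U_{j-1}))$ for $j\ge1$. Since $N$ is order preserving, the sequence is nondecreasing. Assume that $U_{j-1}\le v$. Then $U_j-v$ satisfies \eqref{bdry} in $Q_{T'}$, because $U_j\to0$ uniformly as $|x|\to\infty$ and some compactly supported continuous function lies between $u_0$ and $v(0,\cdot)$. Lemma \ref{MP} gives $U_j\le v$. By monotone convergence, $u=\lim U_j$ satisfies $u=S_\beta(t)u_0+D_0N(u)$, so it is a solution.

In case (Q), let $U_j$ be the energy solution of
\[
\partial_tU_j-\Delta_mU_j=N(U_{j-1})\ \text{ in }(0,T)\times B_j,\qquad U_j=0\ \text{ on }\partial B_j,\qquad U_j(0)=u_0,
\]
extended by zero outside $B_j$; see \cite[Chapter 2]{Lions}. The comparison principle for given right-hand sides yields $0\le U_{j-1}\le U_j\le v$ by induction. Hence $U_j\uparrow u\le v$ and $N(U_j)\uparrow N(u)\le N(v)$.

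Fix $T'<T$ and $0\le\chi\in C_c^\infty(\R^n)$. Testing with $U_j\chi^m$ for large $j$, we see that the gradients $\nabla U_j$ are bounded in $L^m$ on bounded subsets of $Q_{T'}$. Next test the difference of the equations for $U_i$ and $U_j$ with $(U_i-U_j)\chi$. This shows that
\[
\sup_{t\le T'}\int(U_i-U_j)^2\chi\,dx+\iint_{Q_{T'}}\chi\,\big(|\nabla U_i|^{m-2}\nabla U_i-|\nabla U_j|^{m-2}\nabla U_j\big)\cdot\nabla(U_i-U_j)\,dx\,dt
\]
tends to zero as $i,j\to\infty$. Therefore $U_j\to u$ in $C([0,T'];L^2_\loc)$ and $\nabla U_j\to\nabla u$ in $L^m_\loc$, and $u$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}, {\rm(c)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(a)}]
The second implication is clear. For the first, it suffices to construct $v$ as in Lemma \ref{iter}.

Let $q\ge q_*$. Take $v=AF(x/R)$, with $A(0)$ and $R(0)$ so large that $v(0,\cdot)\ge u_0$, and choose $\xi=\lambda-n$ and $\zeta=1+\lambda$ in \eqref{ode}. By \eqref{Feq}, \eqref{NF} and \eqref{res},
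\[
v_t+\cL v-N(v)\ge A\omega(\lambda-CZ)(F+G).
\]
If $\lambda>CZ(0)$, then $v$ is a supersolution for a short time.

Let $q<q_*$. Take $\psi$ from Lemma \ref{phi}(ii) with $\sigma=\min\{k,b\}$. By \eqref{loccond} and Lemma \ref{riesz}(ii), we have $N(\psi)\le C\psi$. Hence $v=A(t)\psi(x)$ is a supersolution if $A'=C(A^{m-1}+A^s)$ with $C$ large. It remains to take $A(0)$ large.
\end{proof}

\section{Lower bounds}

In this section $u$ is a nontrivial supersolution in $Q_T$. The constants $c_0,c_1,c_2$ depend only on $n,\alpha,p,q$ and $\cL$. Our first barrier uses the source only near its centre, where it is comparable with its maximum. For this reason it works for all $p,q>0$.

\begin{lemma}\label{bar}
There is $c_1>0$ with the following property. Let $\lambda\ge0$, and let $(A,R)$ solve \eqref{ode} on $[t_1,t_2)\subset(0,T)$ with
\begin{equation}\label{lam}
\xi=\ell\lambda-n,\qquad\zeta=1-\lambda .
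\end{equation}
Put $v=AF(x/R)$. If $v(t_1,\cdot)\le u_*(t_1,\cdot)$ and $\lambda\le c_1Z$ on $[t_1,t_2)$, then $v\le u_*$ in $[t_1,t_2)\times\R^n$. Moreover, $N(u)\ge\ell\lambda A\omega$ a.e. in $E:=\{(t,x):t_1\le t<t_2,\ |x|<\rho R(t)\}$.
\end{lemma}

\begin{proof}
By \eqref{Feq}, \eqref{core} and \eqref{res},
\[
v_t+\cL v=\lambda A\omega(\ell F-G)\le g:=\ell\lambda A\omega\one_E .
\]
On $E$ we have $v\ge F(\rho)A$, so \eqref{far} gives $I_\alpha(v^p\one_E)v^q\ge cR^\alpha A^s=cA\omega Z$ there. With $c_1=c/\ell$, Lemma \ref{comp}(c) applies. Finally, $N(u)\ge I_\alpha(v^p\one_E)v^q\ge g$.
\end{proof}

\begin{lemma}\label{start}
After a translation in $x$, there are $t_0\in(0,T)$ and $A_0,R_0>0$ such that $u_*(t_0,x)\ge A_0F(x/R_0)$ for all $x\in\R^n$.
\end{lemma}

\begin{proof}
In case (L), choose $t_0<T$ and a compact set $K\subset Q_{t_0}$ such that $f=\min\{N(u),1\}\one_K$ is nontrivial. Lemma \ref{MP}, applied to $D_0f-u$, gives $u_*\ge D_0f$. Now $D_0f(t_0,x)\ge c\jb{x}^{-n-\beta}$ if $\beta<2$, and $D_0f(t_0,x)\ge ce^{-C|x|^2}$ if $\beta=2$.

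In case (Q), the function $\min\{u,1\}$ belongs to $C((0,T);L^2_\loc)$ and is a bounded weak supersolution of $w_t-\Delta_mw=0$; see \cite[Chapter II]{DB}. For every $m>1$, such a supersolution has a lower semicontinuous representative \cite[Section 2.2]{Liao}; for $m\ge2$ this is due to Kuusi \cite{Kuusi}. Hence, after a translation, $u\ge c$ a.e. near some point $(t_1,0)\in Q_T$. If $m>2$, this proves the lemma, since $F$ has compact support.

If $m<2$, choose $R>0$ and $t_2>t_1$ such that $N(u)\ge c$ a.e. in $(t_1,t_2)\times B_{\rho R}$, and put
\[
v=A(t)F(x/R),\qquad A(t)=\big((2-m)(\ell-n)R^{-m}(t-t_1)\big)^{1/(2-m)}.
\]
Then $v(t_1,\cdot)=0$ and
\[
v_t+\cL v=A^{m-1}R^{-m}(\ell F-G)\le\ell A^{m-1}R^{-m}\one_{B_{\rho R}}\le N(u)
\]
for $t$ close to $t_1$. Lemma \ref{comp}(a) completes the proof.
\end{proof}

We fix this translation and this time $t_0$ from now on. Apply Lemma \ref{bar} from $t_0$ with $\lambda=0$. Then $\kappa<0$ by \eqref{nu}, so the barrier is defined on all of $[t_0,T)$. Consequently, on each compact subinterval of $[t_0,T)$,
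\begin{equation}\label{free}
\int_{B_1}u_*^p(t,x)\,dx\ge c,\qquad\text{and}\qquad u_*(t,x)\ge c\jb{x}^{-b}\quad\text{if }b<\infty .
\end{equation}
If $m\le2$, we also obtain $u_*>0$ in $[t_0,T)\times\R^n$. If $m>2$, positivity has to come from the source.

\begin{lemma}\label{pos}
If $q<q_*$, then $u_*>0$ in $(t_0,T)\times\R^n$.
\end{lemma}

\begin{proof}
We may assume that $m>2$. Fix $t_0<t_1<t_2<T$ and $x_1\in\R^n$, and put $e=x_1/(t_1-t_0)$. For constants $A\le A_0$ and $R\le R_0$, consider the moving bump
\[
v(t,x)=AF(y),\qquad y=\frac{x-(t-t_0)e}{R},\qquad t_0\le t\le t_2 .
\]
It satisfies $v(t_0,\cdot)\le u_*(t_0,\cdot)$, and its support stays in a ball $B$ that does not depend on $A$ and $R$. By \eqref{far} and \eqref{free}, there is $W>0$ such that $I_\alpha(u^p)\ge W$ a.e. in $(t_0,t_2)\times B$. With $\omega=A^{m-2}R^{-m}$, we have
\[
v_t+\cL v\le A\omega\Big(\frac{|e|}{R\omega}|\nabla F|+nF-G\Big).
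\]
For $|y|\ge\rho$ we know that $|\nabla F|\le G/\rho$ and $nF\le nG/\ell$. Therefore, if
\begin{equation}\label{speed}
|e|\le(1-n/\ell)\rho R\omega,
\end{equation}
then $v_t+\cL v\le g:=C_1A\omega\one_{\{|y|<\rho\}}$, where $C_1=n+\rho\|\nabla F\|_\infty$.

Define $R$ in terms of $A$ by $C_1A^{m-1}R^{-m}=WF(\rho)^qA^q$. Then $g\le I_\alpha(u^p)v^q$. As $A\to0$,
\[
R=cA^{\frac{m-1-q}{m}}\to0,\qquad R\omega=cA^{\frac{q(m-1)-1}{m}}\to\infty,
\]
because $q<1/(m-1)$. Thus $R\le R_0$ and \eqref{speed} hold for small $A$. Lemma \ref{comp}(b) gives $u_*(t_1,x_1)\ge A>0$.
\end{proof}

To follow the tail of $u$, we use the quantity
\[
\mu(t,R):=\inf_{x\in B_R}u_*(t,x).
\]

\begin{lemma}\label{ball}
Let $q<1$. There is $c_0>0$ with the following property. Let $R>0$ and $[t_1,t_2)\subset(0,T)$, and let $A\in C^1([t_1,t_2))$ be positive with $A(t_1)\le\mu(t_1,R)$. Suppose that either
\begin{equation}\label{ball1}
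A'+C_0A^{m-1}R^{-\beta}\le2c_0R^\alpha A^s\qquad\text{for all }t,
\end{equation}
or
\begin{equation}\label{ball2}
A'+C_0A^{m-1}R^{-\beta}\le2c_0R^{\alpha-n}A^q\int_{B_R}u^p(t,x)\,dx\qquad\text{for a.e. }t.
\end{equation}
Then $\mu(t,R/2)\ge\phi(1/2)A(t)$ for all $t\in[t_1,t_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{phi}(i), the function $v=A(t)\phi(x/R)$ satisfies
\[
v_t+\cL v\le g:=(A'+C_0A^{m-1}R^{-\beta})_+\,\phi(x/R),
\]
and $g\le Cv$ on compact time intervals. We now use \eqref{far} and $\phi\le\phi^q$. If $c_0$ is small enough, then \eqref{ball1} implies $g\le I_\alpha(v^p\one_{B_{R/2}})v^q$, and \eqref{ball2} implies $g\le I_\alpha(u^p)v^q$. Lemma \ref{comp} gives $v\le u_*$.
\end{proof}

Let $t_0<t_1<t_2<T$. We call a positive continuous function $P$ on $[t_1,t_2]$ \emph{admissible} if, for some $R_1>0$,
\[
P(t)\le\int_{B_{R_1}}u^p(t,x)\,dx\qquad\text{for a.e. }t\in(t_1,t_2).
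\]

\begin{lemma}[The tail created by the Riesz potential]\label{tail}
Let $q<q_*$ and $k\le b$, and let $P$ be admissible on $[t_1,t_2]$. If $k=b$, assume also that $P$ is a sufficiently large constant, depending on $u,t_1,t_2$. Then, for all sufficiently large $R$,
\begin{equation}\label{tailest}
\mu(t,R)\ge c_2R^{-k}\Big(\int_{t_1}^tP(\tau)\,d\tau\Big)^{\frac1{1-q}},\qquad t_1\le t<t_2 ,
\end{equation}
where $c_2>0$ does not depend on $u,P,t_1,t_2$.
\end{lemma}

\begin{proof}
Let $R\ge\max\{1,R_1\}$. By Lemma \ref{pos} and lower semicontinuity, the number $a_1:=\min\{1,R^k\mu(t_1,R)\}$ is positive. Put $A=R^{-k}a(t)$, where
\[
a(t)^{1-q}=a_1^{1-q}+(1-q)c_0\int_{t_1}^tP\,d\tau .
\]
Then $a'=c_0Pa^q$ and $a_1\le a\le a_2:=\big(1+c_0\int_{t_1}^{t_2}P\,d\tau\big)^{1/(1-q)}$. By the definition of $k$, we have $R^{\alpha-n}A^q=R^{-k}a^q$. Hence \eqref{ball2} holds provided that
\begin{equation}\label{negl}
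C_0R^{-\nu}a^{m-1-q}\le c_0P,\qquad\text{where }\nu:=\beta+(m-2)k .
\end{equation}

If $m\ge2$, then $\nu>0$ and $m-1-q>0$, so \eqref{negl} holds for large $R$.

If $m<2$, then $\nu=(2-m)(b-k)$, and $a_1\ge cR^{k-b}$ by \eqref{free}. A power function is monotone on the interval $[cR^{k-b},a_2]$, so
\[
R^{-\nu}a^{m-1-q}\le R^{-\nu}a_2^{m-1-q}+CR^{-(1-q)(b-k)},
\]
with $C$ independent of $P$ and $R$. If $k<b$, the right-hand side tends to zero as $R\to\infty$. If $k=b$, it does not depend on $R$, and it is $o(P)$ as the constant $P$ tends to infinity, because $m-1-q<1-q$.

Thus \eqref{negl} holds in all cases. Lemma \ref{ball}, with $2R$ in place of $R$, gives \eqref{tailest}.
\end{proof}

By \eqref{free}, small constants are admissible on every compact subinterval of $(t_0,T)$. Use Lemma \ref{tail} if $k<b$, and \eqref{free} if $k\ge b$. We find that, for $q<q_*$ and for $t$ in any compact subinterval of $(t_0,T)$,
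\begin{equation}\label{lower}
\mu(t,R)\ge cR^{-\min\{k,b\}}\qquad\text{for all }R\ge1 .
\end{equation}

\section{Nonexistence}

\begin{proof}[Proof of Theorem \ref{local}, {\rm(a)}$\Rightarrow${\rm(c)}]
Let $u$ be a nontrivial supersolution in $Q_T$. If $p\le\alpha/b$, then \eqref{free} and Lemma \ref{riesz}(i) give $N(u)=\infty$ a.e. for $t>t_0$. Hence $p>\alpha/b$.

Suppose that $q<q_*$ and that \eqref{loccond} fails. We claim that there are $t_1\in(t_0,T)$ and $\bar s\ge s$, with $\bar s>1$, such that
\begin{equation}\label{fat}
R^\alpha\mu(t_1,R)^{\bar s-1}\to\infty\qquad\text{as }R\to\infty .
\end{equation}
If $(s-1)\min\{k,b\}<\alpha$, this follows from \eqref{lower} by taking $\bar s$ slightly larger than $\max\{s,1\}$. The only other possibility is that $k\le b$ and $(s-1)k=\alpha$, that is, $pk=n$. Then \eqref{lower} gives $u^p\ge c\jb{x}^{-n}$ on compact subintervals of $(t_0,T)$, so every positive constant is admissible. By Lemma \ref{tail}, $R^k\mu(t,R)\to\infty$ for each $t\in(t_0,T)$. This is \eqref{fat} with $\bar s=s$.

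For large $R$, let $A$ solve
\[
A'=c_0R^\alpha A^{\bar s}(1-A),\qquad A(t_1)=A_R:=\min\{\mu(t_1,R),1/2\}.
\]
Then $A$ is increasing, $A_R\le A<1$, and $R^\alpha A_R^{\bar s-1}\to\infty$. The quantity $A^{m-2}R^{-\beta}$ is bounded uniformly in $t$ and $R$. This is clear if $m\ge2$, and it follows from $A_R\ge cR^{-b}$ if $m<2$. Hence $C_0A^{m-1}R^{-\beta}\le c_0R^\alpha A^{\bar s}$ for large $R$. Since $A^{\bar s}\le A^s$, inequality \eqref{ball1} holds on $[t_1,T)$.

The function $A$ reaches the value $1/2$ within a time $CR^{-\alpha}A_R^{1-\bar s}$, which tends to zero. Letting $R\to\infty$ in Lemma \ref{ball}, we get $u_*\ge\phi(1/2)/2$ in $(t_1,T)\times\R^n$. Then $N(u)=\infty$ a.e. there, a contradiction.
\end{proof}

Global supersolutions also satisfy an upper bound.

\begin{lemma}\label{upper}
Let $q<1$, $s>1$ and $d>0$. Every global supersolution satisfies
\[
\mu(t,R)^dR^{\alpha+\beta}\le C_0/c_0\qquad\text{for all }t,R>0.
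\]
\end{lemma}

\begin{proof}
Suppose that this fails at $(t_1,R)$. Let $A$ solve $A'=c_0R^\alpha A^s$ with $A(t_1)^dR^{\alpha+\beta}=C_0/c_0$. Then $A$ increases to infinity as $t$ tends to a finite time $t_2$, and \eqref{ball1} holds on $[t_1,t_2)$. Lemma \ref{ball} and \eqref{far} give $N(u)\ge cA'$ a.e. in $(t_1,t_2)\times B_{R/2}$. This contradicts $N(u)\in L^1_\loc(Q_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}{\rm(iii)}]
Suppose that $u$ is a nontrivial global supersolution. Then condition (c) of Theorem \ref{local} holds. In particular $p>\alpha/b$, so the failure of \eqref{super} means that $d\gamma\le\alpha+\beta$.

\medskip
\noindent{\bf Case 1: $dn\le\alpha+\beta$.} With the choice \eqref{lam}, the coefficients in \eqref{oZ} are
\begin{align*}
\kappa(\lambda)&=\lambda\big(\beta+(m-2)\ell\big)-\big(\beta+(m-2)n\big),\\
z(\lambda)&=(1-\lambda)(\alpha+\beta-dn)+\lambda d(\ell-n).
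\end{align*}

\noindent{\it Step 1. Growth of $Z$.} For small $\lambda>0$ we have $\kappa(\lambda)<0$ by \eqref{nu}. We also have $z(\lambda)>0$. This is true even when $dn=\alpha+\beta$, since then $d>0$. Fix such a $\lambda$ with $\lambda\le c_1A_0^dR_0^{\alpha+\beta}$, and solve \eqref{ode} with $(A,R)(t_0)=(A_0,R_0)$. The solution exists for all $t\ge t_0$, and $Z$ increases to infinity. Lemma \ref{bar} gives
\begin{equation}\label{grow}
u_*(t,x)\ge A(t)F(x/R(t))\quad\text{for all }t\ge t_0,\qquad A(t)^dR(t)^{\alpha+\beta}\to\infty .
\end{equation}

\noindent{\it Step 2. The case $\Theta>0$.} By \eqref{nu}, the affine function $\kappa$ is increasing and has a positive zero $\lambda_0$. At $\lambda=\lambda_0$ we compute, using \eqref{not},
\[
\xi=\frac{\beta(\ell-n)}{\beta+(m-2)\ell}>0,\qquad\zeta=\frac{(m-2)\xi}{\beta},\qquad z=\frac{\xi\,\Theta}{\beta}>0 .
\]
Hence there is $\lambda_1>\lambda_0$ for which $\xi$, $z$ and $\kappa$ are all positive. By \eqref{grow}, we can choose $t_1$ with $c_1Z(t_1)\ge\lambda_1$. From time $t_1$ on, continue $(A,R)$ with the parameter $\lambda_1$ in place of $\lambda$.

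The new solution has a bounded maximal interval $[t_1,t_2)$, and $\int_{t_1}^{t_2}\omega\,dt=\infty$. The functions $Z$ and $A$ increase on this interval. So does $AR^n$, because $\xi+n\zeta=\lambda_1(\ell-n)>0$. By Lemma \ref{bar},
\[
\int_{B_\rho}N(u)(t,x)\,dx\ge c\,\omega\min\{A,AR^n\}\ge c\,\omega\qquad\text{for a.e. }t\in(t_1,t_2).
\]
This contradicts $N(u)\in L^1_\loc(Q_\infty)$.

\smallskip
\noindent{\it Step 3. The case $\Theta\le0$.} We first check that $q<q_*$. If $m>2$, this holds because \eqref{island} fails. If $m=2$, it holds because $s\le1$. If $m<2$, then $\Theta\le0$ means $s\le1+\alpha/b$, and $p>\alpha/b$ gives $q<1$.

Now \eqref{loccond} yields $s>1$. Together with $\Theta\le0$, this forces $m<2$, and hence $d>0$. So Lemma \ref{upper} applies. It contradicts \eqref{grow}, since $\mu(t,\rho R(t))\ge F(\rho)A(t)$.

\medskip
\noindent{\bf Case 2: $d\gamma\le\alpha+\beta<dn$.} Here $d>0$, $q<q_*$ and $\gamma=k<n<b$. Also $s>1$ by \eqref{loccond}. Let $P$ be admissible on an interval $[t_1,t_2]$, and let $t_1<t<t_2$. Lemmas \ref{tail} and \ref{upper} give
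\[
R^{\alpha+\beta-dk}\Big(\int_{t_1}^tP\,d\tau\Big)^{\frac d{1-q}}\le\frac{C_0}{c_0c_2^d}\qquad\text{for all large }R .
\]
If $dk<\alpha+\beta$, we get a contradiction by letting $R\to\infty$.

It remains to treat the critical case $dk=\alpha+\beta$. The last inequality then gives a constant $M$ such that
\begin{equation}\label{bound}
\int_JP\,dt\le M\qquad\text{whenever $P$ is admissible on a compact interval }J\subset(t_0,\infty).
\end{equation}
With $\nu=\beta+(m-2)k>0$, criticality can be written as
\begin{equation}\label{pk}
pk=dk+(m-2)k+(1-q)k=n+\nu .
\end{equation}
Fix $t_1>t_0$. By \eqref{lower}, there is $a>0$ such that $\mu(t_1,R)\ge aR^{-k}$ for all $R\ge1$. Put $\delta=a^{2-m}/(2C_0)$ and, for $R\ge1$,
\[
A(t)=aR^{-k}\Big(1-\frac{t-t_1}{2\delta R^\nu}\Big),\qquad t_1\le t<t_1+2\delta R^\nu .
\]
Then $A'+C_0A^{m-1}R^{-\beta}\le0$, and Lemma \ref{ball} gives
\[
\mu(t_1+\delta R^\nu,R/2)\ge\tfrac12\phi(1/2)\,aR^{-k}.
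\]
For $t\ge t_1+\delta$, we use this with $R=R_t:=((t-t_1)/\delta)^{1/\nu}$. By \eqref{pk},
\[
\int_{B_{R_t}}u_*^p(t,x)\,dx\ge cR_t^{\,n-pk}=\frac{c\,\delta}{t-t_1},
\]
where $c$ does not depend on $t$. Thus $P(t)=c\delta/(t-t_1)$ is admissible on $[t_1+\delta,t_2]$ for every $t_2>t_1+\delta$. Its integral tends to infinity with $t_2$, which contradicts \eqref{bound}.
\end{proof}

\section{Global existence}

\begin{proof}[Proof of Theorem \ref{global}{\rm(i)}]
By \eqref{super}, we have $d\gamma>\alpha+\beta$, and in particular $d>0$. If $q\ge q_*$, put $\sigma=n$ and $\Phi=F$. If $q<q_*$, choose $\sigma<\gamma$ with $d\sigma>\alpha+\beta$, and let $\Phi$ be the function $\Psi$ of Lemma \ref{Psi}. In the second case $\sigma<k$ and, by \eqref{nu},
\[
(s-1)\sigma=d\sigma+(m-2)\sigma>\alpha .
\]
Hence, by Lemma \ref{F} in the first case and by Lemmas \ref{riesz}(ii) and \ref{Psi} in the second, $N(\Phi)$ is bounded and
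\[
\cL\Phi\ge\sigma\Phi+y\cdot\nabla\Phi,\qquad N(\Phi)\le C(\Phi-y\cdot\nabla\Phi).
\]
Let $v=A\Phi(x/R)$, with $\xi=\lambda-\sigma$ and $\zeta=1+\lambda$ in \eqref{ode}. By \eqref{res},
\[
v_t+\cL v-N(v)\ge A\omega(\lambda-CZ)(\Phi-y\cdot\nabla\Phi).
\]
At $\lambda=0$, the coefficients in \eqref{oZ} are $\kappa=-\beta-(m-2)\sigma<0$ and $z=\alpha+\beta-d\sigma<0$. Fix $\lambda>0$ so small that both remain negative. Then $(A,R)$ exists for all $t\ge0$, and $Z$ decreases.

Choose $R(0)$ so that $\operatorname{supp}u_0\subset B_{\rho R(0)}$, and then choose $A(0)$ so small that $CZ(0)\le\lambda$. The function $v$ is a global supersolution, and $\varepsilon u_0\le v(0,\cdot)$ for small $\varepsilon$. Lemma \ref{iter} gives a global solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}{\rm(ii)}]
Under \eqref{island} we have $q\ge q_*$, $b=\infty$, $\Theta\le0$ and $d<0$. Let $v=AF(x/R)$, with $\xi=2m/(m-2)$ and $\zeta=2$. Then $\kappa=0$ and $z=2\Theta/(m-2)\le0$. So $(A,R)$ exists for all $t\ge0$, and $Z$ is nonincreasing. By \eqref{Feq}, \eqref{NF} and \eqref{res},
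\[
v_t+\cL v-N(v)\ge A\omega(1-CZ)(F+G).
\]
Choose $R(0)$ as in the previous proof. Since $d<0$, a large value of $A(0)$ gives both $CZ(0)\le1$ and $v(0,\cdot)\ge u_0$. We conclude by Lemma \ref{iter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mild}]
Splitting the Riesz kernel at a radius and optimizing over the radius gives
\begin{equation}\label{interp}
\|I_\alpha f\|_\infty\le C\|f\|_1^{\alpha/n}\|f\|_\infty^{1-\alpha/n}.
\end{equation}
As $p,q\ge1$, the map $u\mapsto N(|u|)$ is therefore Lipschitz on bounded subsets of $X$. The contraction principle gives a unique maximal solution of $u=S_\beta(t)u_0+D_0N(|u|)$, together with the blow-up alternative in $X$. If $0\le u_0\not\equiv0$, this solution is a nontrivial supersolution. So (i) follows from Theorem \ref{global}(iii).

For (ii) we compare with a multiple of the linear flow, following Weissler \cite{Wes}. Put $\varepsilon=\|u_0\|_X$ and $U(t)=S_\beta(t)|u_0|$. Then $\|U(t)\|_1\le\varepsilon$ and $\|U(t)\|_\infty\le C\varepsilon(1+t)^{-n/\beta}$. By \eqref{interp},
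\[
N(2U)\le C\|U\|_1^{\alpha/n}\|U\|_\infty^{s-1-\alpha/n}\,U\le C\varepsilon^{s-1}(1+t)^{-\frac{n(s-1)-\alpha}{\beta}}\,U .
\]
The time factor is integrable, because $n(s-1)>\alpha+\beta$. Since $S_\beta(t-\tau)U(\tau)=U(t)$, we get $D_0N(2U)\le C\varepsilon^{s-1}U\le U$ for small $\varepsilon$. Hence all Picard iterates satisfy $|u|\le2U$. They stay in a bounded subset of $X$, where the nonlinearity is Lipschitz, so they converge on every bounded time interval. Thus $T_{\max}=\infty$.
\end{proof}

\end{document}
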